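# Emission of Any Number of Hard Photons in Large-Angle Bhabha Scattering beyond the Next-to-Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree-level cross section of large-angle Bhabha scattering with $n$ hard photons is obtained with the terms $L^n$, $L^{n-1}$ and $L^{n-2}$, where $L=\ln(s/m^2)$. The result holds for every $n$ and is differential in all photon energies. It requires two new universal functions: the three-photon collinear kernel and the non-logarithmic part of the two-photon collinear factor. Both are calculated in closed form. The initial-state and final-state kernels satisfy the Gribov–Lipatov relation up to an explicit change of scheme.

*Keywords:* Bhabha scattering, multiple bremsstrahlung, collinear factors, large angles

## 1 Introduction

Luminosity measurements at $e^+e^-$ colliders rely on large-angle Bhabha scattering. Its radiative corrections are ordered by powers of $\alpha$ and of $L=\ln(s/m^2)$, where $s=4\varepsilon^2$ and $m$ is the electron mass. We study at tree level the process

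$$e^+(p_+)+e^-(p_-)\to e^+(q_+)+e^-(q_-)+\gamma_1+\dots+\gamma_n. \tag{1}$$

Its contribution to an observable is $\sigma_n=\int d\sigma_n\,\Theta$. The weight $\Theta$ is any smooth function of the final momenta that vanishes unless

$$\omega_i>\Delta\varepsilon,\qquad q_\pm^0>\varepsilon_{\rm th},\qquad \psi_0<\theta_\pm<\pi-\psi_0,\qquad (q_++q_-)^2>s_0>0. \tag{2}$$

In particular, $\Theta$ may resolve the energy $\omega_i$ of each photon.

For $n=2$, Arbuzov et al. [1], building on [2,3], found the terms $L^2$ and $L$. Here we determine, for all $n$, the three coefficients in

$$\sigma_n=c_{n,0}L^n+c_{n,1}L^{n-1}+c_{n,2}L^{n-2}+O(L^{n-3}). \tag{3}$$

They are expressed through explicit collinear functions and the known cross sections with at most two photons [3]. For $n=2$ only power corrections remain. For $n=3$ every logarithmic term is fixed.

Much has been done since [1]:

1. The second-order photonic corrections to Bhabha scattering are known [4]. The factors of [1] have been integrated over the energy sharing [5].
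2. The electron structure functions are known at next-to-next-to-leading order [6]. They are inclusive in the photons.
3. Generators that keep every photon resum the collinear logarithms at leading accuracy [7,8]. Ref. [8] evaluates the exact $n$-photon tree amplitudes numerically.
4. The massive $1\to3$ and massless $1\to4$ splitting functions are known before angular integration [9,10].

The closest analytic result is the massless $1\to3$ kernel of track-function evolution, which is integrated over angles at fixed energy fractions [11]. Those authors point to the next order as a possible extension. The kernel $K_3$ below is the abelian triple-real kernel of that order, in a scheme defined in Section 2. To our knowledge neither $K_3$ nor the massive two-photon constant at fixed energies has been given before.

The method uses established ideas. These are light-front perturbation theory [12], multiphoton currents [13], the ladder factorization of mass singularities [14], and the ordered products of jet calculus [15].

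## 2 Kinematics in the collinear region

Let an incoming electron emit a set $S$ of photons with light-cone fractions $x_i$ and complex transverse momenta $k_i$. Put $y_S=1-\sum_Sx_i$, $r_i=1-x_i$ and $r_{ij}=1-x_i-x_j$. For the whole set we write $y$. The final propagator has denominator $-y_SD_S$, where

$$D_S=\sum_S\frac{|k_i|^2}{x_i}+\frac{|\sum_Sk_i|^2+m^2}{y_S}-m^2,\qquad z_i\equiv\frac{\partial D_S}{\partial\bar k_i}=\frac{k_i}{x_i}+\frac{\sum_Sk_j}{y_S}. \tag{4}$$

The emission amplitude $\psi_S$ is a $2\times2$ matrix in the electron helicity. The light-front rules [12] give $\psi_\emptyset=1$ and

$$U_S\equiv D_S\psi_S=\sum_iV_i\,\psi_{S\setminus i}-\sum_{h_i=-h_j}\frac{E_{h_i}}{y_{S\setminus j}}\,\psi_{S\setminus\{i,j\}}. \tag{5}$$

The second sum runs over ordered pairs of opposite helicity, with $E_+={\rm diag}(1,0)$ and $E_-={\rm diag}(0,1)$. With $y=y_S$ and $y'=y_{S\setminus i}$, the vertices are

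$$V_i^+=\begin{pmatrix}\bar z_i&0\\-\frac{mx_i}{yy'}&\frac y{y'}\bar z_i\end{pmatrix},\qquad V_i^-=\begin{pmatrix}\frac y{y'}z_i&\frac{mx_i}{yy'}\\0&z_i\end{pmatrix}. \tag{6}$$

For linear photon polarizations, every matrix in (5) has the form $\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. Hence $\sum_h\psi^\dagger\psi=\sum_h\psi\psi^\dagger$ is a number $\Psi_S$ times the unit matrix, and no spin correlations arise.

The collinear cross section is the Born one at momentum $yp$ multiplied by

$$\frac1{n!}\prod_i\frac\alpha{2\pi}\frac{dx_i}{x_i}\frac{d^2k_i}{\pi}\;\Psi_S .$$

In place of a cone we use an exponential cutoff and define the collinear factor

$$F_S=\int\prod_i\frac{d^2k_i}\pi\,\Phi_S,\qquad \Phi_S=\Psi_S\,e^{-D_S/\Lambda},\qquad L=\ln\frac\Lambda{m^2}-\gamma_E. \tag{7}$$

Successive emissions are described by the associative product

$$(f\star g)(x_S)=\sum_{T\subseteq S}f(x_T)\,g(x_{S\setminus T}/y_T). \tag{8}$$

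A subscript on $F$, $K$, $C$ or $W$ will denote the number of photons. For densities in the $k_i$, we also replace $k_i$ by $k_i/\sqrt{y_T}$ in $g$ and include the Jacobian. Integration then preserves the product.

**Behaviour at a gap.** Put $\rho_i^2=|k_i|^2+m^2$ and keep $x_i$ and $y$ away from zero. Then $D_S$ is comparable to $\sum_S\rho_i^2$, and $|V_i|\le cD_S^{1/2}$. Iterating (5) gives a sum over chains of subsets, each bounded by $c\prod\rho_i^{-1}$.

Suppose that $\rho_i\le\eta\rho_j$ for all $i\in T$ and $j\notin T$, with $\eta\ll1$. A chain that misses $T$ emits some $j\notin T$ no later than some $i\in T$. The step of photon $i$ then costs $1/\rho_j$ instead of $1/\rho_i$, so the chain gains a factor $\eta$. In a chain through $T$, the later steps depend on $k_T$ and $m$ only at order $\eta$. Thus

$$\Psi_S=\Psi_T\,\Psi_{S\setminus T}(x/y_T,k)+O(\eta)\prod\rho_i^{-2}. \tag{9}$$

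**Exponentiation.** Let a dot denote $\Lambda\partial_\Lambda$, and put $\mathfrak k=\Phi^{-1}\star\dot\Phi$. At a gap below $\sqrt\Lambda$, let $\Phi^<$ and $\Phi^>$ be the restrictions of $\Phi$ to the lower and upper groups of photons. Up to $O(\eta)$, eq. (9) gives

$$\Phi=\Phi^<\star\Phi^>,\qquad \dot\Phi=\Phi^<\star\dot\Phi^>.$$

So $\mathfrak k=(\Phi^>)^{-1}\star\dot\Phi^>$ to this accuracy, and this expression has no component containing a lower photon.

There are at most $n$ intervals between $\rho_{\min}$ and $\sqrt\Lambda$. One of them has $\eta\le(\rho_{\min}/\sqrt\Lambda)^{1/n}$, and therefore

$$|\mathfrak k_S|\le c\,\Big(\frac{\rho_{\min}^2}\Lambda\Big)^{1/2n}e^{-c'\rho_{\max}^2/\Lambda}\prod\rho_i^{-2}. \tag{10}$$

This bound is integrable at $m=0$. The region where some $|k_i|^2<m\sqrt\Lambda$ contributes a positive power of $m^2/\Lambda$, and so do the mass corrections outside it. Hence $\int\mathfrak k$ tends at a power rate to a function $K(x)$ that does not depend on $\Lambda$. Integrating $\dot F=F\star\int\mathfrak k$ gives

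$$F=C\star\exp_\star(LK)+O\big((m^2/\Lambda)^a\big),\qquad a=a(n)>0, \tag{11}$$

with $C$ independent of $L$. The three highest powers of $L$ involve only $K_1,K_2,K_3,C_1,C_2$.

**Outgoing leptons.** Let a parent of momentum $Q$ turn into a lepton $yQ$ and photons $x_iQ$. Crossing replaces $x_i$ by $-x_i/y$. The matrix element supplies a factor $y$, the lepton phase space $y^2$, and the Jacobian of $\prod dx_i/x_i$ a factor $1/y$. Thus

$$f^{\rm out}(x)=y^2f(-x/y),\qquad (f\star g)^{\rm out}=g^{\rm out}\star f^{\rm out}, \tag{12}$$

with $|D_S|$ in the cutoff.

No new integrals are needed. Put $x_i=\beta\xi_i$, $\Lambda=\Lambda_0/\beta$ and $m=m_0/\beta$. As $\beta$ passes through zero, $D_S/\Lambda$ stays positive and (5), multiplied by $\beta$, stays analytic. The bounds above are uniform, so the integrals are analytic in $\beta$. The formulae below therefore also hold for negative $x_i$, with $\ln x_i$ and $\ln(x_1+x_2)$ read as logarithms of the moduli.

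## 3 Collinear factors

We write $\mathcal P_{12}$ for the interchange $x_1\leftrightarrow x_2$, and $\zeta_2=\pi^2/6$.

### 3.1 One and two photons

One step of (5) gives

$$F_1=(1+y^2)\Big(L+\ln\frac yx\Big)-2y,\qquad K_1=1+y^2. \tag{13}$$

For two photons put $a_i=r_iD_i$, $a=yD_{12}$ and $X=x_1+x_2$. Two steps of (5) give the massive splitting function, cf. [9]:

$$\begin{aligned}\Psi_{12}={}&\frac{1+y^2}{x_1x_2a_1a_2}-\frac{2m^2X(2y+x_1x_2)}{x_1x_2\,a\,a_1a_2}+\frac{4ym^4}{a^2}\Big(\frac1{a_1}+\frac1{a_2}\Big)^2\\&+(1+\mathcal P_{12})\Big[\frac{r_1^3+yr_2}{x_1x_2\,a\,a_1}-\frac{y(a_2+4m^2)}{a^2a_1}-\frac{2m^2(y^2+r_1^2)}{x_2\,a\,a_1^2}\Big].\end{aligned}\tag{14}$$

The integrals of Appendix A then yield, up to power corrections,

$$\begin{aligned}F_2={}&(1+y^2)\Big[\Big(L+\ln\frac y{x_1r_2}\Big)\Big(L+\ln\frac y{x_2r_1}\Big)+{\rm Li}_2\Big(\frac{x_1x_2}{r_1r_2}\Big)\Big]+\frac{8yJ_2-2X(2y+x_1x_2)J_1}{x_1x_2}\\&+(1+\mathcal P_{12})\Big\{\Big(r_1^2+\frac{y^2}{r_1^2}\Big)\Big[\frac{L_X^2+\zeta_2}2+L_X\nu_1-{\rm Li}_2\Big(\frac{x_2}{r_1X}\Big)\Big]+\frac{x_1x_2(y-x_1x_2)}{r_1^2}(L_X-1)\\&\qquad\qquad-\frac{2(y^2+r_1^2)}{r_1}L_X+4y+2x_1y\Big(\frac{x_2}{r_1^2}-2\Big)\nu_1\Big\}.\end{aligned}\tag{15}$$

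Here

$$L_X=L+\ln\frac yX,\qquad \nu_i=\ln\frac{Xr_i}{x_iy},\qquad \lambda=\ln\frac{r_1r_2}{r_{12}},$$

$$J_1=x_1\nu_1+x_2\nu_2-\lambda,\qquad J_2=\sum_{i=1}^2\Big(\frac{x_i^2}2-\frac{x_i^3}3\Big)\nu_i-\frac\lambda6-\frac{x_1x_2}3.$$

The constants $C_1$ and $C_2$ are (13) and (15) at $L=0$. From $K_2=\dot F_2-F_1\star K_1$ we get

$$K_2=-2(1+y^2)\lambda+x_1x_2(y-x_1x_2)\Big(\frac1{r_1^2}+\frac1{r_2^2}\Big). \tag{16}$$

### 3.2 Three photons

Set $m=0$ and $\Lambda=1$, and take the electron helicity positive. Let $\langle\cdot\rangle$ denote integration with $\prod(d^2k_i/\pi)\,e^{-D}$ over $|k_i|>\delta$, and let $F^\delta=\langle|\psi|^2\rangle$.

The density $\Phi^{-1}\star(D^2\Phi)=\mathfrak k+\mathfrak k\star\mathfrak k+\dot{\mathfrak k}$ also obeys (10), and $\int\dot{\mathfrak k}=0$. So as $\delta\to0$, for each assignment of photon helicities,

$$\dot F^\delta=F^\delta\star K,\qquad \langle|U|^2\rangle=F^\delta\star W,\qquad W=K+K\star K. \tag{17}$$

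Besides $\lambda$ we use

$$\lambda'=\ln\frac{r_{13}r_{23}}{r_3y},\qquad \mu_1=\ln\frac{r_1r_{23}}y\ \ \text{(and cyclic)},\qquad \ell_i=\ln\frac{x_ir_i}{\delta^2}-\gamma_E. \tag{18}$$

**Equal helicities.** Eq. (5) is solved by $\prod k_i^{-1}$ when all photons have helicity $+$, and by $y\prod\bar k_i^{-1}$ when all have helicity $-$. In the first case $F_1^\delta=\ell_1$. Expanding $e^{-D}$ in ${\rm Re}\,k_1\bar k_2$ gives

$$F_2^\delta=(\ell_1-\lambda)(\ell_2-\lambda)+{\rm Li}_2\Big(\frac{x_1x_2}{r_1r_2}\Big).$$

The derivative $\Lambda\partial_\Lambda=-\delta^2\partial_{\delta^2}$ sets one $k_i$ to zero at a time. The same integral therefore gives

$$\dot F_3^\delta=\sum_{\rm cyc}\Big[(\ell_1-\mu_1)(\ell_2-\mu_2)+{\rm Li}_2\Big(\frac{x_1x_2}{r_{13}r_{23}}\Big)\Big].$$

All $\ell_i$ cancel in (17). We obtain $K^{++}=-2\lambda$, $K^{+++}=\sum_{\rm cyc}\mathcal E$ and $W^{+++}=\sum_{\rm cyc}(\mathcal E-2\mu_3)$, where

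$$\mathcal E=\mu_1\mu_2-\lambda^2+{\rm Li}_2\Big(\frac{x_1x_2}{r_{13}r_{23}}\Big)-{\rm Li}_2\Big(\frac{x_1x_2}{r_1r_2}\Big). \tag{19}$$

For negative helicities these results are multiplied by $y^2$.

**Mixed helicities.** The squares $|V_i\psi_{S\setminus i}|^2$ integrate to $F^\delta\star K_1$. Hence $W_2$ is the integral of the remaining terms of $|U|^2$, and $W_3$ is that integral minus $F_1^\delta\star W_2$. We use

$$\langle z_if\rangle=\langle\partial f/\partial\bar k_i\rangle,\qquad \partial_{\bar k}\,k^{-1}=\pi\delta^{(2)}(k).$$

For two photons $U(1^+2^-)=r_2\bar z_1/\bar k_2+k_2/(x_2k_1)$. This and the equal-helicity result give

$$W(1^+2^-)=\frac{x_1x_2y}{r_1^2}+\frac{2yr_2}{r_1},\qquad W^{++}=2(1-\lambda),\qquad W^{--}=y^2W^{++}, \tag{20}$$

in agreement with (16).

For three photons write $W(1^+2^+3^-)=2\mathcal A$ and $W(1^-2^-3^+)=2\mathcal B$. The corresponding numerators are

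$$\begin{aligned}U^{A}&=\bar z_2\psi_{13}+\bar z_1\psi_{23}+\frac{k_3}{x_3k_1k_2},\\U^{B}&=\frac{yz_2}{r_{13}}\psi_{13}+\frac{yz_1}{r_{23}}\psi_{23}+\frac{r_{12}\bar z_3-r_2\bar k_1/r_{23}-r_1\bar k_2/r_{13}}{\bar k_1\bar k_2}.\end{aligned}\tag{21}$$

In the two cases $\psi_{13}=\varphi^A/(k_1\bar k_3)$ and $\psi_{13}=\varphi^B/(\bar k_1k_3)$, with

$$\varphi^A=\frac{r_{13}}{r_1}+\frac{x_3r_3|k_1|^2+x_1x_3k_1\bar k_3-r_{13}\bar k_1k_3}{r_1r_{13}D_{13}},\qquad \varphi^B=r_1-\frac{k_1(x_3\bar k_1+r_1\bar k_3)}{r_{13}D_{13}}.$$

The terms to be integrated fall into three classes.

*Class I* is the square of the last term in (21), minus $|V_3\psi_{12}|^2$. Under the Gaussian weight, $z_3$ is independent of $k_1$ and $k_2$. The terms $1/|k_i|^2$ cancel the subtraction generated by the first term of $W(+-)$. Since $\langle1/(k_1\bar k_2)\rangle=-x_3y\lambda$, what is left is

$$\mathcal A_{\rm I}=-\frac{x_3y\lambda}{r_{12}^2},\qquad \mathcal B_{\rm I}=-\frac{x_3y\,r_1r_2\lambda}{r_{13}r_{23}}. \tag{22}$$

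*Class II* is the interference of the last term with either of the first two. In the interference with the first, integration by parts sets $k_2=0$. What remains is the integral over $k_1,k_3$, with weight $e^{-D}$, of

$${\rm Re}\,\frac{\varphi^A}{x_3|k_1|^2}\qquad\text{or}\qquad {\rm Re}\,\frac{\varphi^B}{r_{13}}\Big[\frac{r_{12}^2}{x_3|k_1|^2}+\frac{x_1x_3}{r_{23}k_3\bar k_1}\Big]. \tag{23}$$

The divergence cancels against the second term of $W(+-)$. Put

$$\Xi=x_2\mu_1+x_1\mu_2+r_{12}\lambda-r_3\lambda'.$$

Appendix B.1 then gives

$$\begin{aligned}\mathcal A_{\rm II}&=(1+\mathcal P_{12})\frac y{r_1}\Big[\frac{x_1(1+x_3)r_{13}\,\mu_2}{x_2(x_1+x_3)}+\Big(\frac{x_1x_3-r_{13}}{x_2}-\frac{r_{13}}{r_{12}}\Big)\lambda\Big],\\\mathcal B_{\rm II}&=-(1+\mathcal P_{12})\frac y{r_{13}}\Big[r_1r_{12}\lambda+\frac{r_1x_1x_3}{r_{23}}\Big(\mu_1-\lambda-\frac\Xi{x_2}\Big)\\&\qquad\qquad+\frac{r_{12}^2}{x_2}\Big(r_1\lambda-\frac{x_1r_{13}\mu_2}{x_1+x_3}\Big)+\frac{x_1^2x_3^2}{x_2r_{23}}\Big(\frac{\mu_2}{x_1+x_3}-\lambda'\Big)\Big].\end{aligned}\tag{24}$$

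*Class III* is the interference of the first two terms. For $i=1,2$ substitute

$$k_3=-\sqrt{x_3r_3}\,u,\qquad k_i=\sqrt{\frac{x_ir_{i3}}{r_3}}\,u\,(v_i+b_i),\qquad b_i^2=\frac{x_ix_3}{r_{i3}},\qquad c^2=\frac{x_1x_2}{r_{13}r_{23}}, \tag{25}$$

with $b_i,c>0$. Put $\kappa=1-c^2$ and $d_i=1+|v_i|^2$. Then $D_{i3}=|u|^2d_i$ and $D=|u|^2Q/\kappa$, where $Q=\kappa d_1+|v_2+cv_1|^2$.

Integration over $u$ gives $\mathcal A_{\rm III}=r_3^2\,T[\chi^A]$ and $\mathcal B_{\rm III}=(y/r_3)^2\,T[\chi^B]$, where

$$T[\chi]=\int\frac{d^2v_1d^2v_2}{\pi^2}\Big[\chi(v_1,b_1)\overline{\chi(v_2,b_2)}-\frac1{v_1\bar v_2}\Big]\frac{(v_1+cv_2)(\bar v_2+c\bar v_1)}{Q^2}, \tag{26}$$

$$\chi^A=\frac{\bar v+(v+b)^{-1}}{1+|v|^2},\qquad \chi^B=\frac{\bar v-b^3+(1+b^2)^2(v+b)^{-1}}{1+|v|^2}.$$

The term $1/(v_1\bar v_2)$ is exactly the last subtraction. Before the $u$ integration it factorizes into $\ell_3(1-\lambda')$. The convergent integral (26) is evaluated in Appendix B.2.

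**The kernel.** Adding the three classes and using $K=W-K\star K$, we obtain

$$\boxed{K_3=\sum_{\rm cyc}\Big[(1+y^2)(\mathcal E-2\mu_3)+2\mathcal A+2\mathcal B\Big]-K_1\star K_2-K_2\star K_1.} \tag{27}$$

With $y_*=y+x_1x_2$,

$$\mathcal A=-\frac{r_{13}^2r_{23}^2}{y_*^2}\,\Omega+r_3^2\Big[\zeta_2-(1+\mathcal P_{12}){\rm Li}_2\Big(\frac{x_1x_3}{r_1r_3}\Big)-{\rm Li}_2\Big(\frac{-x_1x_2}{r_3y}\Big)\Big]+\mathcal L(x), \tag{28}$$

$$\begin{aligned}\mathcal B={}&-\frac{y^2r_1^2r_2^2}{y_*^2}\,\Omega+(1+\mathcal P_{12})\frac{y^2r_1^2}{r_{13}^2}\Big[\zeta_2-{\rm Li}_2\Big(\frac{x_1x_3}{r_1r_3}\Big)\Big]\\&-\frac{y^2}{r_3^2}\Big[\zeta_2+{\rm Li}_2\Big(\frac{-x_1x_2}{r_3y}\Big)\Big]+y^2\mathcal L(-x/y),\end{aligned}\tag{29}$$

where

$$\Omega=\zeta_2+{\rm Li}_2\Big(\frac{-x_1x_2x_3}{yr_1r_2}\Big)+{\rm Li}_2\Big(\frac{x_1x_2x_3}{r_{13}r_{23}}\Big)-{\rm Li}_2\Big(\frac{-x_1x_2}y\Big)-(1+\mathcal P_{12}){\rm Li}_2\Big(\frac{x_1x_3}{r_1r_{23}}\Big), \tag{30}$$

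$$\begin{aligned}\mathcal L={}&\frac{r_{13}r_{23}}{y_*}\,\Xi-\frac{x_3y}{r_{12}^2}\lambda+(1+\mathcal P_{12})\frac1{r_1}\Big\{\Big[\frac{x_1x_3(y+r_{13})}{x_2}+r_{13}\Big(x_1-\frac y{r_{12}}\Big)\Big]\lambda\\&\qquad\qquad+\frac{x_1r_{13}(x_3y-x_1x_2-x_1x_3)}{x_2(x_1+x_3)}\,\mu_2\Big\}.\end{aligned}\tag{31}$$

The form of the last term in (29) is not assumed. It follows by collecting the rational coefficients of $\lambda,\lambda',\mu_1,\mu_2$ in $\mathcal B_{\rm I}+\mathcal B_{\rm II}+\mathcal B_{\rm III}$. One uses

$$r_{13}r_{23}=r_3y+x_1x_2,\qquad yr_1r_2+r_{13}r_{23}=(1+y)y_*.$$

Under $x\to-x/y$ the functions $\mu_i$ and $\Omega$ are unchanged, $\lambda\leftrightarrow\lambda'$, and $\Xi\to-\Xi/y$.

## 4 Contribution of the semi-collinear regions

We now include photons at all angles. Let $h=(h_0,h_1,\dots)$ be a family of cross sections labelled by the photon number. For an incoming leg $a$ define

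$$(f^{(a)}h)_n(p_a)=\sum_j\frac1{j!}\int\prod_{i=1}^j\frac\alpha{2\pi}\frac{dx_i}{x_i}\;f_j(x)\,h_{n-j}(yp_a), \tag{32}$$

where the added photons have momenta $x_ip_a$. For an outgoing leg use $f^{\rm out}$ and split the momentum as in (12). Then $(f\star g)^{(a)}=f^{(a)}g^{(a)}$, and operators on different legs commute.

On each leg choose $\Lambda_a=4\varepsilon E_ae^{\gamma_E}$, where $E_a$ is the energy of the external lepton and $\varepsilon$ is held fixed. The logarithm in (7) becomes $L+\ln(E_a/\varepsilon)$. The proportionality to $E_a$ matters: after collinear photons $T$ are split off, the cutoff for the remaining photons is $y_T\Lambda_a$, which is the value assigned to the reduced momentum.

By (11), the product of the four collinear factors is, up to power corrections,

$$\mathcal F=\mathcal C\,e^{L\mathcal K},\qquad \mathcal K=\sum_aK^{(a)},\qquad \mathcal C=\prod_a\big(F|_{L=\ln(E_a/\varepsilon)}\big)^{(a)}, \tag{33}$$

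where $F$ in $\mathcal C$ means the polynomial $C\star\exp_\star(LK)$. We now show that

$$\sigma=\mathcal F H+O\big((m^2/s)^{a}\big), \tag{34}$$

with $H$ independent of $m$ and with some $a>0$ for each $n$.

**Only collinear denominators can vanish.** For outgoing lines and the $s$-channel photon, this follows from (2), because adding momenta increases an invariant mass. For the other lines, split the final momenta as $P+P'=p_++p_-$. At $m=0$,

$$-(p_--P)^2\ge\frac{2(p_-P)(p_+P')}{p_+p_-}.$$

For the $t$-channel photon, both $P$ and $P'$ contain a large-angle lepton. For an electron line $P'$ does, and $p_-P$ vanishes only if all photons in $P$ are parallel to $p_-$. The positron line is treated in the same way.

**The exact density factorizes at a gap.** Measure $\rho_i$ from the nearest lepton, and use for each photon the light-cone gauge of that lepton. The counting of Section 2 then bounds the exact density by $c\prod\rho_i^{-2}$.

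At a gap, a diagram is suppressed by $\eta$ unless each lower photon is attached to its own lepton, outside all upper photons. The unsuppressed diagrams reproduce (5). This is the usual tree-level quasi-collinear factorization [9].

The recoil of the lower group can be absorbed smoothly by the final leptons, since their invariant mass exceeds $\sqrt{s_0}$. It changes $\Theta$ and the remaining density by $O(\eta)$. Thus (9) holds for the exact density, with one factor $\Psi$ for each leg.

**The mass dependence is that of $\mathcal F$.** Let a prime denote $-m^2\partial/\partial m^2$. Put $\mathfrak n=\Psi'\star\Psi^{-1}$, now without rescaling the $k_i$. At a gap above $m$,

$$\mathfrak n=(\Psi^<)'\star(\Psi^<)^{-1}+O(\eta).$$

So $|\mathfrak n_S|\le c\,(m/\rho_{\max})^{1/n}\prod\rho_i^{-2}$. Its integral $N$ converges and, by scaling, does not depend on $m$.

Let $\varpi$ be either the exact density or the density of $\mathcal F$. By (9), the combination $\varpi'-\sum_a\mathfrak n^{(a)}\varpi$ is $O(\eta)$ at every gap. Between $m$ and $\sqrt s$ there is always a gap with $\eta\le c\,(m/\sqrt s)^{1/(n+1)}$. Up to power corrections, therefore,

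$$\sigma'=\sum_aN^{(a)}\sigma,\qquad \mathcal F'=\sum_aN^{(a)}\mathcal F.$$

The operator $\mathcal F$ is invertible order by order in the photon number. Hence $(\mathcal F^{-1}\sigma)'$ is power suppressed, and $\mathcal F^{-1}\sigma$ has a limit $H$ as $m\to0$. This establishes (34).

The component $H_0$ is the Born cross section. The semi-collinear contributions needed below are the finite limits

$$H_1=\lim_{m\to0}(\sigma_1-\mathcal F_1H_0),\qquad H_2=\lim_{m\to0}(\sigma_2-\mathcal F_1H_1-\mathcal F_2H_0). \tag{35}$$

They involve only the one- and two-photon cross sections and the functions (13) and (15).

## 5 Results and discussion

Expanding (34) gives the coefficients in (3):

$$\boxed{c_{n,r}=\frac1{(n-r)!}\sum_{i+j\le r}\ \ \sum_{l_1+\dots+l_{n-r}=n-i-j}\mathcal C_i\,\mathcal K_{l_1}\cdots\mathcal K_{l_{n-r}}H_j,\qquad r=0,1,2.} \tag{36}$$

All $l_k$ are positive, so none exceeds 3. Every collinear function in (36) is given by (13), (15), (16) and (27). For three photons, for example,

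$$\begin{aligned}\sigma_3={}&\frac{L^3}6\mathcal K_1^3H_0+\frac{L^2}2\Big[(\mathcal C_1\mathcal K_1^2+\mathcal K_1\mathcal K_2+\mathcal K_2\mathcal K_1)H_0+\mathcal K_1^2H_1\Big]\\&+L\Big[(\mathcal K_3+\mathcal C_1\mathcal K_2+\mathcal C_2\mathcal K_1)H_0+(\mathcal K_2+\mathcal C_1\mathcal K_1)H_1+\mathcal K_1H_2\Big]+O(1).\end{aligned}\tag{37}$$

The formulae pass three analytic checks.

**Comparison with [1].** Take $\Lambda=\varepsilon^2\theta_0^2e^{\gamma_E}$ and replace the exponential cutoff by cones of angle $\theta_0$. Apart from a term independent of $L$, this adds

$$(1+\mathcal P_{12})\,F_1(x_1)K_1(x_2/r_1)\ln\frac{x_2r_1}y$$

to (15). The logarithmic terms become

$$(1+\mathcal P_{12})\frac L{r_1^2}\Big[\frac L2(1+r_1^2)(y^2+r_1^2)+(y^2+r_1^4)\ln\frac{x_2r_1^2}{x_1y}+x_1x_2(y-x_1x_2)-2r_1(y^2+r_1^2)\Big],$$

where now $L=\ln(\varepsilon^2\theta_0^2/m^2)$. This is the initial-state collinear factor of [1].

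**Soft limits.** As $x_2\to0$, eq. (15) reduces to $F_1(x_1)\cdot2(L-\ln x_2-1)$, including the constant term. At $x_3\to0$ we find $\mathcal A\to-2\lambda$ and $\mathcal B\to-2y^2\lambda$. At $x_2\to0$ they tend to $x_1x_3(y-x_1x_3)$ divided by $r_1^2$ and by $r_3^2$, respectively. Hence $K_3$ vanishes whenever one photon is soft, as soft exponentiation requires.

**Reciprocity.** Eqs. (13) and (16) give $K_1^{\rm out}=K_1$ and $K_2^{\rm out}=K_2$. In $K_3-K_3^{\rm out}$, all terms containing $\Omega$ and $\mathcal L$ cancel. The remaining dilogarithms combine to

$$K_3-K_3^{\rm out}=K_1\star M-M\star K_1, \tag{38}$$

$$M=2(r_1^2+r_2^2)\Big[{\rm Li}_2\Big(\frac{x_1x_2}{r_1r_2}\Big)-\zeta_2\Big]-2(1+y^2)\Big[{\rm Li}_2\Big(\frac{-x_1x_2}y\Big)+\zeta_2\Big].$$

Since $M^{\rm out}=M$, the change of scheme $K\to(1+M/2)\star K\star(1+M/2)^{-1}$ makes the incoming and outgoing kernels equal through three photons. This is the Gribov–Lipatov relation [16] at fixed energies of all photons. It also tests the calculation, because $\mathcal A$ and $\mathcal B$ were obtained from different integrands.

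The functions $K_3$ and $C_2$ do not depend on the hard process. The result covers real hard emission only, so virtual, soft and pair corrections must be added for a full prediction. The terms $H_1$ and $H_2$ remain finite phase-space integrals that depend on the acceptance, and we have not evaluated them numerically.

## Appendix A. Two-photon integrals

Set $m=1$. In the terms of (14) containing $1/a_1$ but not $1/a_2$, average over the phase of $z_2$. This replaces

$$a_2\to\frac{yD+(x_1x_2-y)D_1}{r_1}-\frac{2x_1x_2}{r_1^2}.$$

The measure becomes $x_1x_2y\,dD_1dD$, on the region $D_1>x_1/r_1$, $D>D_1+\gamma$, where $\gamma=x_2/(r_1y)$. Let a bar denote $\int dD_1dD\,e^{-D/\Lambda}$. Up to power corrections,

$$\overline{\frac1{D_1D}}=\frac{L_X^2+\zeta_2}2+L_X\nu_1-{\rm Li}_2\Big(\frac{x_2}{r_1X}\Big),\qquad \overline{\frac1{D^2}}=L_X-1,\qquad \overline{\frac1{D_1D^2}}=\frac{\nu_1}\gamma,$$

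$$\overline{\frac1{D_1^2D}}=\frac{r_1L_X}{x_1}-\frac{\nu_1}\gamma,\qquad \overline{\frac1{D_1^2D^2}}=\frac{r_1}{x_1\gamma}-\frac{\nu_1}{\gamma^2}.$$

These integrals give the braces in (15).

For the terms with $1/(a_1a_2)$, introduce Schwinger parameters $\tau t_i$ for $1/D_i$. The Gaussian determinant is $\tau^2(1+t_1+t_2+t_1t_2y/r_1r_2)$. Substituting $t_1=r_1(x_2/u_2-1)/y$ and $t_2=r_2(x_1/u_1-1)/y$, we find

$$\int\frac{d^2k_1d^2k_2}{\pi^2}\frac{e^{-\tau D}}{x_1x_2a_1a_2}=\int_0^{x_1}\!\frac{du_1}{u_1}\int_0^{x_2}\!\frac{du_2}{u_2}\,\frac{\exp[-\tau x_1x_2u/(yu_1u_2)]}{1-u},\qquad u=u_1+u_2. \tag{A.1}$$

Inserting $1/D$ or $1/D^2$ and letting $\tau\to0$ gives $yJ_1/(x_1x_2)$ or $y^2J_2/(x_1x_2)^2$, respectively, with

$$J_1=\iint\frac{du_1du_2}{u(1-u)},\qquad J_2=\iint\frac{u_1u_2\,du_1du_2}{u^2(1-u)}.$$

Partial fractions give the values stated after (15).

For (A.1) itself, the Mellin transform $\int d\tau\,\tau^{j-1}$ equals $\Gamma(j)y^jI(j)$. To expand $I$ at small $j$, write

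$$\frac1{1-u}=1+\frac{u_1}{1-u_1}+\frac{u_2}{1-u_2}+\text{remainder}.$$

Up to $O(j)$, the successive terms contribute

$$I=\Big[\frac2{j^2}-\frac{\ln x_1x_2}j+\ln x_1\ln x_2-\zeta_2\Big]-\sum_i\ln r_i\Big(\frac1j-\ln x_i\Big)+\Big[{\rm Li}_2\Big(\frac{x_1x_2}{r_1r_2}\Big)+\ln r_1\ln r_2\Big].$$

The residue at $j=0$, with $\tau=1/\Lambda$, gives the first square bracket of (15).

## Appendix B. Three-photon integrals

### B.1 Classes I and II

Put $X'=x_1+x_3$. The weight

$$\exp\Big(-\frac{|k_1|^2}{x_1}-\frac{|k_3|^2}{x_3}-\frac{|k_1+k_3|^2}Y\Big)$$

has total integral $x_1x_3Y/(Y+X')$. Conditioning on one momentum gives the normalized means

$$\mathrm E_Y\frac{k_3}{k_1}=\frac{-x_3}{Y+x_3},\qquad \mathrm E_Y\frac1{k_3\bar k_1}=-\frac{(Y+X')\lambda_Y}{x_1x_3},\qquad \mathrm E_Y\frac{k_1\bar k_3}{\bar k_1k_3}=1-\frac{Y(Y+X')\lambda_Y}{x_1x_3},$$

where $\lambda_Y=\ln\frac{(Y+x_1)(Y+x_3)}{Y(Y+X')}$.

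At $k_2=0$ the weight $e^{-D}$ has this form with $Y=y$. There $\lambda_y=\mu_1-\lambda$, and the integral of $1/|k_1|^2$ is $x_3y(\ell_1-\lambda)/r_{12}$. These values handle the constant parts of $\varphi^A$ and $\varphi^B$.

The other terms of (23) have the form $f/D_{13}$, with $f$ homogeneous of degree zero. Write $1/D_{13}=\int_0^\infty dt\,e^{-tD_{13}}$ and set $1/Y=(1/y+t/r_{13})/(1+t)$. Then

$$\int\frac{d^2k_1d^2k_3}{\pi^2}\,e^{-D}\frac f{D_{13}}=\frac{x_1x_3y\,r_{13}}{x_2}\int_y^{r_{13}}\frac{dY\;\mathrm E_Yf}{Y(Y+X')}.$$

Partial fractions and $\int_y^{r_{13}}\lambda_Y\,dY=\Xi$ give (24).

### B.2 Class III

Put

$$\mathcal J=\frac{(v_1+cv_2)(\bar v_2+c\bar v_1)}{Q^2},\qquad (f,g)=\int\frac{d^2v_1d^2v_2}{\pi^2}\,f(v_1)\overline{g(v_2)}\,\mathcal J.$$

With $d=1+|v|^2$, both functions $\chi$ are linear combinations of

$$f_0=\frac1d,\qquad f_1=\frac{\bar v}d,\qquad h_b=\frac1{(v+b)d}.$$

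**The inner integral.** Direct differentiation shows that

$$\frac{\mathcal J}{d_2}=\frac\partial{\partial v_2}\Big[\frac{(\bar v_2+c\bar v_1)\ln(Q/\kappa d_2)}{(\bar v_1+c\bar v_2)^2(c-v_1\bar v_2)}+\frac\kappa{(\bar v_1+c\bar v_2)Q}\Big].$$

By Stokes' theorem, the $v_2$ integral with $\bar h_b$ is minus the sum of the residues at $\bar v_2=-b$, $-\bar v_1/c$ and $c/v_1$. Write $v=v_1$ and

$$R=c^2+|v|^2,\qquad N_b=1+b^2,\qquad g=c+bv,\qquad w=1+cbv.$$

From here on $Q=\kappa N_b+|v-cb|^2$. The result is

$$G_b=\frac{cvd\ln(d/\kappa)}{gR^2}+\frac{c^2/R-\kappa/Q}{\bar v-cb}-\frac{(c\bar v-b)\ln(Q/\kappa N_b)}{g(\bar v-cb)^2}. \tag{B.1}$$

The inner integrals for $f_0$ and $f_1$ follow from $f_0=\lim_{b\to\infty}bh_b$, $f_1=1/v-h_0$ and $\mathcal J=c/Q-\partial_{v_2}[(v_1+cv_2)/Q]$. They are, respectively,

$$\frac{cd\ln(d/\kappa)}{R^2}-\frac cR,\qquad \frac{\ln d}{\bar v}+\frac vR-\frac{vd\ln(d/\kappa)}{R^2}.$$

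The azimuthal means of $1/(v+b)$ and $v/(v+b)$ are $\theta(b-|v|)/b$ and $\theta(|v|-b)$. With $R_1=c^2+b_1^2$, this gives

$$\begin{gathered}(h_{b_1},f_1)=\zeta_2-{\rm Li}_2\Big(\frac{x_1x_3}{r_1r_3}\Big)-\frac{\mu_1}{R_1},\qquad (h_{b_1},f_0)=\frac c{b_1}\Big(\frac{\lambda'}{c^2}-\frac{\mu_1}{R_1}\Big),\\(f_0,f_0)=\frac{\lambda'}c,\qquad (f_1,f_0)=0.\end{gathered}\tag{B.2}$$

**The outer integral for $(h_{b_1},h_b)$.** Define

$$\begin{aligned}Z={}&\frac{\hat\Omega}{w^2}-\frac{\ln\kappa-c^2\ln N_b}{\kappa w}-\frac{c\ln(d/\kappa)}{gR}-\frac{cN_b\ln(N_b/\kappa)}{\kappa g(c^2+b^2)}\\&-\frac{\kappa b\ln(Q/\kappa N_b)}{gw(\bar v-cb)}+\frac{(v-cb)\ln(Q/\kappa d)}{gw(cv-b)},\end{aligned}\tag{B.3}$$

$$\hat\Omega=\zeta_2+{\rm Li}_2\Big(1-\frac{wQ}{\kappa N_bd}\Big)+{\rm Li}_2(1-w)-{\rm Li}_2\Big(1-\frac wd\Big)-{\rm Li}_2\Big(1-\frac w{N_b}\Big)-{\rm Li}_2\Big(1-\frac w\kappa\Big).$$

This function has four properties.

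1. It satisfies $\partial_{\bar v}Z=G_b/d$. To check this, use
$$\partial_{\bar v}\hat\Omega=-\frac{w\ln(Q/\kappa N_b)}{(\bar v-cb)d},\qquad \partial_{\bar v}\ln\frac Qd=\frac{g(cv-b)}{Qd}.$$
2. It is continuous across the half-line $w<0$. The product of the first two dilogarithm arguments equals the product of the last three, so the jumps cancel.
3. It has no poles. At $cv=b$ and $v=cb$ the corresponding logarithms vanish. At $g=0$ one has $Q=N_bd$, $w=\kappa$ and $R=v(\bar v-cb)$, and the four residues cancel in pairs. At $w=0$,
$$\frac{\hat\Omega}w\to\xi\ln\xi+\frac{\ln d}d+\frac{\ln N_b}{N_b}+\frac{\ln\kappa}\kappa,\qquad \xi=\frac Q{\kappa N_bd}=\frac1d+\frac1{N_b}+\frac1\kappa-1,$$
which cancels the residues of the other terms.
4. It vanishes at infinity.

Cauchy's formula therefore gives $(h_{b_1},h_b)=-Z(-b_1)$. At $v=-b_1$ and $b=b_2$,

$$d=\frac{r_1r_3}{r_{13}},\qquad N_b=\frac{r_2r_3}{r_{23}},\qquad g=cr_3,\qquad (\kappa,\,w,\,Q,\,R)=\frac{r_3}{r_{13}r_{23}}\big(y,\ y_*,\ r_3r_{12},\ x_1(x_2+x_3)\big).$$

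Thus $\hat\Omega=\Omega$, and

$$r_3^2\,(h_{b_1},h_{b_2})=-\frac{r_{13}^2r_{23}^2}{y_*^2}\Omega+\frac{r_{13}r_{23}}{y_*}\Xi+r_{13}r_{23}(1+\mathcal P_{12})\Big[\frac\lambda{x_2}+\frac{r_{23}\mu_1}{x_1(x_2+x_3)}\Big]. \tag{B.4}$$

Finally, (B.2) and (B.3) at $b_1=b=0$, with $c$ fixed, give the subtracted integral

$$(f_1,f_1)-(1/v,1/v)=-2(h_0,f_1)-(h_0,h_0)=-\zeta_2-{\rm Li}_2(-c^2/\kappa). \tag{B.5}$$

Inserting $\chi^A=f_1+h_b$ and $\chi^B=f_1-b^3f_0+N_b^2h_b$ into (26), and using (B.2), (B.4) and (B.5), completes the evaluation of class III.
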